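# A short proof of the super Kraśkiewicz–Weyman theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Armon and Swanson showed that the multiplicity of a Schur module in the bidegree $(n,m)$ part of the free Lie superalgebra counts signed standard tableaux with $m$ negative entries and super major index $1$ modulo $n+m$. We prove this from the definitions with three short lemmas about words. The only results quoted in the proof are the ordinary Robinson–Schensted correspondence and the basic character theory of $\mathrm{GL}_N$.

## 1. Introduction

### The theorem

Let $A$ be a finite alphabet in which each letter $a$ has a parity $|a|\in\mathbb Z/2$. The parity of a word is the sum of the parities of its letters. Let $T=\bigoplus_k T_k$ be the free associative $\mathbb C$-algebra on $A$, where $T_k$ has as basis the set $A^k$ of words of length $k$. Call an element *homogeneous* if it is a combination of words of one length and one parity. For homogeneous $u,v$ put
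$$[u,v]=uv-(-1)^{|u||v|}vu .$$
A *Lie monomial* is a letter or a bracket of two Lie monomials. The Lie monomials span the *free Lie superalgebra*. Let $L_r$ be the span of those of length $r$. Then $L_r=\bigoplus_{n+m=r}L_{n,m}$, where $L_{n,m}$ is spanned by those with $n$ even and $m$ odd letters.

The main case is the alphabet $A_N$ with even letters $1,\dots,N$ and odd letters $\bar1,\dots,\bar N$. Here $T$ is the tensor algebra of $\mathbb C^N\oplus\mathbb C^N$. The diagonal action makes each $L_{n,m}$ a polynomial $\mathrm{GL}_N(\mathbb C)$-module.

For a standard Young tableau $Q$, let $\operatorname{Des}(Q)$ be the set of $i$ such that $i+1$ lies in a strictly lower row than $i$ (English notation). A *signed tableau* of shape $\lambda\vdash r$ is a pair $(Q,S)$, where $Q$ is standard of shape $\lambda$ and $S\subseteq\{1,\dots,r\}$ is the set of negative entries. Its *super major index* $\operatorname{maj}(Q,S)$ is the sum of all $i\in\{1,\dots,r-1\}$ such that
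$$\bigl(i\in\operatorname{Des}(Q)\text{ and }i+1\notin S\bigr)\quad\text{or}\quad\bigl(i\notin\operatorname{Des}(Q)\text{ and }i\in S\bigr).\tag{1}$$

**Theorem** (Armon–Swanson [2, Theorem 1.5]). *Let $A=A_N$ and $r=n+m\ge1$, and let $\lambda\vdash r$ have at most $N$ rows. The multiplicity of the Schur module $V^\lambda$ in $L_{n,m}$ is the number of signed tableaux $(Q,S)$ of shape $\lambda$ with $\#S=m$ and $\operatorname{maj}(Q,S)\equiv1\pmod r$.*

### Earlier proofs

The case $m=0$ is due to Kraśkiewicz and Weyman [8], combined with Klyachko's description of $L_r$ by a cyclic group [7]. Jöllenbeck and Schocker [6] gave a short proof using Lie idempotents. Ahlbach and Swanson [1] gave a proof using words and the Robinson–Schensted correspondence, and we follow their overall plan. They take as inputs Klyachko's theorem and a cyclic sieving theorem of Reiner, Stanton and White [14].

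For general $m$, the only proof we know is the one in [2]. It uses:

1. Petrogradsky's character formula for the free Lie superalgebra [12];
2. the expansion of super Schur functions in super quasisymmetric functions, and a computation of their principal specializations;
3. Macdonald's $q,t$-hook product and a reversal symmetry of descent sets, to pass from the comajor index to the major index;
4. the super Cauchy identity;
5. an evaluation of $(q;q)_r/\prod_i(1-q^{\lambda_i})$ at roots of unity.

Pfannerer [13] has since evaluated the super major index generating function at roots of unity, starting from the hook formula of [2].

### What is new

The proof below uses none of 1–5. It also does not use the Poincaré–Birkhoff–Witt theorem, a basis of the free Lie superalgebra, Möbius inversion, or the case $m=0$. It has three steps.

* The space $L_r$ is isomorphic to an eigenspace of signed rotation on $T_r$ (Lemma 1).
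* The major index of words records the eigenvalues of this rotation (Lemma 2).
* Rule (1) is the descent rule for words in the order $1<\dots<N<\bar N<\dots<\bar1$ (Lemma 3).

Lemmas 2 and 3 replace items 2–5, so a reader who quotes Petrogradsky's formula, as [2] does, needs only these two. Lemma 1 removes that citation as well.

For even alphabets the three statements are known, and several devices are borrowed. The map $\Phi$ in Lemma 1 is a signed form of the $q$-bracketing operator of Bergeron, Bergeron and Garsia [3], which was diagonalized by Krob, Leclerc and Thibon [9]. The effect of rotation on the major index goes back to Klyachko [7], and the factorization into blocks is as in Leclerc, Scharf and Thibon [10]. Our order on $A_N$ and our descent convention for words appear in Haglund, Haiman and Loehr [5].

## 2. Lie elements and rotation

In Sections 2 and 3 the alphabet $A$ is arbitrary. Fix $r\ge1$ and a primitive $r$th root of unity $\zeta$. Given scalars $z_a$ for $a\in A$, put $z_w=z_{w_1}\cdots z_{w_k}$ for $w\in A^k$. Let $g$ be the linear map $w\mapsto z_w w$ on $T$.

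Define the *signed rotation* $c$ by
$$c(au)=(-1)^{|a||u|}ua\qquad(a\text{ a letter},\ u\text{ a word}).$$
It commutes with $g$. With $w=au$, the sign equals $(-1)^{|a|(|w|+1)}$. Moving the letters of a word $u$ of length $k$ one at a time therefore gives
$$c^k(uv)=(-1)^{|u|(|u|+|v|+1)}vu=(-1)^{|u||v|}vu.\tag{2}$$
In particular $c^k=1$ on $T_k$.

**Lemma 1.** *There is a linear isomorphism, commuting with $g$, from $L_r$ onto the kernel of $1-\zeta c$ on $T_r$.*

*Proof.* Define a linear map $\Phi\colon T\to T$ that fixes the empty word and satisfies
$$\Phi(au)=(1-\zeta c)\bigl(a\,\Phi(u)\bigr).$$
Thus $\Phi=(1-\zeta c)\Psi$ in positive lengths, where $\Psi(au)=a\,\Phi(u)$. Both maps send a word to a combination of its rearrangements, so they commute with $g$.

For $0<k<r$, the map $1-\zeta c$ is invertible on $T_k$, because $c^k=1$ there and $\zeta^k\ne1$. By induction $\Phi$ is invertible on $T_0,\dots,T_{r-1}$. Hence $\Psi$ is invertible on $T_r$, and it carries the kernel of $\Phi$ on $T_r$ onto that of $1-\zeta c$. It remains to show that the kernel of $\Phi$ on $T_r$ is $L_r$.

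*The kernel contains $L_r$.* We claim that for every Lie monomial $X$ of length $k$ and every homogeneous $u$,
$$\Phi(Xu)=X\Phi(u)-\zeta^k(-1)^{|X||u|}\Phi(u)X.\tag{3}$$
For a letter this is the definition. Suppose it holds for $X$ and $Y$, of lengths $k$ and $l$. Put
$$v=\Phi(u),\quad \alpha=\zeta^k(-1)^{|X||u|},\quad \beta=\zeta^l(-1)^{|Y||u|},\quad \varepsilon=(-1)^{|X||Y|}.$$
Applying (3) twice gives
$$\begin{aligned}
\Phi(XYu)&=XYv-\beta\,XvY-\varepsilon\alpha\,YvX+\varepsilon\alpha\beta\,vYX,\\
\Phi(YXu)&=YXv-\alpha\,YvX-\varepsilon\beta\,XvY+\varepsilon\alpha\beta\,vXY.
\end{aligned}$$
Subtract $\varepsilon$ times the second line from the first. The result is $\Phi([X,Y]u)=[X,Y]v-\alpha\beta\,v[X,Y]$, which is (3) for $[X,Y]$. This proves the claim. Taking $u$ to be the empty word gives $\Phi(X)=(1-\zeta^k)X$, so $\Phi(L_r)=0$.

*The kernel is no larger.* Let $F_j$ be the span of all products of at most $j$ Lie monomials. The Leibniz rule
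$$[X,uv]=[X,u]v+(-1)^{|X||u|}u[X,v]$$
shows that $[X,F_j]\subseteq F_j$ for every Lie monomial $X$. Rewrite (3) as
$$\Phi(Xu)=(1-\zeta^k)X\Phi(u)+\zeta^k[X,\Phi(u)].$$
By induction on $j$, Lie monomials $X_1,\dots,X_j$ of lengths $k_1,\dots,k_j$ satisfy
$$\Phi(X_1\cdots X_j)\equiv(1-\zeta^{k_1})\cdots(1-\zeta^{k_j})\,X_1\cdots X_j\pmod{F_{j-1}}.$$
If $j\ge2$ and $k_1+\dots+k_j=r$, then $0<k_i<r$ for every $i$, so the scalar is nonzero. Hence
$$F_j\cap T_r\subseteq\Phi(T_r)+(F_{j-1}\cap T_r)\qquad(j\ge2).$$
Since $F_r\cap T_r=T_r$ and $F_1\cap T_r=L_r$, we get $T_r=\Phi(T_r)+L_r$. By rank–nullity, the kernel of $\Phi$ on $T_r$ has dimension at most $\dim L_r$. ∎

## 3. Rotation and the major index

Fix a total order on $A$. Write $a\succ b$ if $a>b$, or if $a=b$ and this letter is odd. A *descent* of a word $w$ is a position $i$ with $w_i\succ w_{i+1}$. Let $\operatorname{maj}(w)$ be the sum of the descents. Put
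$$\tilde p_d=\sum_{a\in A}(-1)^{(d-1)|a|}z_a^d .$$

**Lemma 2.** *Let $0\le j<r$, and let $d$ be the order of $\zeta^j$. Then*
$$\operatorname{tr}(gc^j\mid T_r)=\tilde p_d^{\,r/d}=\sum_{w\in A^r}\zeta^{-j\operatorname{maj}(w)}z_w .$$

*Proof. First equality.* Write $j=hr/d$ with $\gcd(h,d)=1$. Only words unchanged by rotation through $j$ places contribute to the trace. These are the words $u^d$ with $u\in A^{r/d}$. By (2), $c^{r/d}$ multiplies $u^d$ by $(-1)^{(d-1)|u|}$. So does $c^j$, since $h$ is odd whenever $d$ is even. The trace is therefore $\sum_u(-1)^{(d-1)|u|}z_u^d=\tilde p_d^{\,r/d}$.

*Second equality.* Put $\xi=\zeta^{-j}$, a primitive $d$th root of unity. Cut $w$ into $r/d$ blocks of length $d$. Descents between blocks occur at multiples of $d$, so $\operatorname{maj}(w)$ is congruent modulo $d$ to the sum of the major indices of the blocks. It therefore suffices to prove
$$\sum_{w\in A^d}\xi^{\operatorname{maj}(w)}z_w=\tilde p_d.\tag{4}$$

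Call $i\in\{1,\dots,d\}$ a *cyclic descent* of $w\in A^d$ if $w_i\succ w_{i+1}$, where $w_{d+1}=w_1$. Modulo $d$, the cyclic descents sum to $\operatorname{maj}(w)$. Let $\Sigma_e$ be the part of the sum (4) coming from words with exactly $e$ cyclic descents. Moving the last letter to the front permutes these words, preserves $z_w$, and adds $1$ modulo $d$ to each cyclic descent. So $\Sigma_e=\xi^e\Sigma_e$, and $\Sigma_e=0$ for $0<e<d$.

If $e=0$ or $e=d$, the letters weakly increase or weakly decrease all the way around the cycle, so $w=a^d$ for some letter $a$. For even $a$ this word contributes $z_a^d$. For odd $a$ it contributes $\xi^{1+2+\dots+(d-1)}z_a^d=(-1)^{d-1}z_a^d$, since the product of all $d$th roots of unity is $(-1)^{d-1}$. This proves (4). ∎

Since $(\zeta c)^r=1$ on $T_r$, the operator $\frac1r\sum_{j=0}^{r-1}(\zeta c)^j$ projects $T_r$ onto the kernel of $1-\zeta c$. Lemmas 1 and 2 now give
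$$\operatorname{tr}(g\mid L_r)=\frac1r\sum_{j=0}^{r-1}\zeta^j\operatorname{tr}(gc^j\mid T_r)=\sum_{\substack{w\in A^r\\ \operatorname{maj}(w)\equiv1\ (\mathrm{mod}\ r)}}z_w .\tag{5}$$

## 4. From words to tableaux

We quote two textbook facts. Write $s_\lambda=s_\lambda(x_1,\dots,x_N)$ for the Schur polynomial, the content generating function of the semistandard tableaux of shape $\lambda$ with entries at most $N$.

* **Robinson–Schensted** [4, §1.1 and §4.1]. Row insertion is a bijection from words $u\in\{1,\dots,N\}^r$ to pairs $(P,Q)$ of tableaux of a common shape $\lambda\vdash r$, with $P$ semistandard with entries at most $N$ and $Q$ standard. The entries of $P$ are the letters of $u$. Moreover $i\in\operatorname{Des}(Q)$ if and only if $u_i>u_{i+1}$.
* **Characters** [4, §8.2–8.3]. The trace of $\operatorname{diag}(x_1,\dots,x_N)$ on a finite-dimensional polynomial $\mathrm{GL}_N(\mathbb C)$-module is a unique linear combination of the $s_\lambda$ with $\lambda$ having at most $N$ rows. The coefficient of $s_\lambda$ is the multiplicity of $V^\lambda$.

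Now take $A=A_N$ with the order
$$1<2<\dots<N<\bar N<\dots<\bar2<\bar1,$$
and set $z_k=x_k$ and $z_{\bar k}=tx_k$.

**Lemma 3.**
$$\sum_{w\in A_N^r}q^{\operatorname{maj}(w)}z_w=\sum_{\lambda\vdash r}s_\lambda\sum_{(Q,S)\text{ of shape }\lambda}q^{\operatorname{maj}(Q,S)}\,t^{\#S}.$$

*Proof.* Encode $w$ by the set $S$ of its barred positions and the word $u$ obtained by erasing the bars. Let $(P,Q)$ correspond to $u$. The definition of a descent of $w$ gives the following table.

| | $i+1\notin S$ | $i+1\in S$ |
|---|---|---|
| $i\notin S$ | descent iff $u_i>u_{i+1}$ | never a descent |
| $i\in S$ | always a descent | descent iff $u_i\le u_{i+1}$ |

Since $u_i>u_{i+1}$ means $i\in\operatorname{Des}(Q)$, this is exactly rule (1). Hence $\operatorname{maj}(w)=\operatorname{maj}(Q,S)$. Also $z_w$ is $t^{\#S}$ times the content monomial of $P$. Summing over $P$ for each fixed $(Q,S)$ proves the lemma. ∎

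**Proof of the Theorem.** In Lemma 3, keep the terms whose exponent of $q$ is $1$ modulo $r$, and then set $q=1$. By (5),
$$\operatorname{tr}(g\mid L_r)=\sum_{\lambda\vdash r}s_\lambda\sum_{\substack{(Q,S)\text{ of shape }\lambda\\ \operatorname{maj}(Q,S)\equiv1\ (\mathrm{mod}\ r)}}t^{\#S}.$$
On $L_{n,m}$, the map $g$ is $t^m$ times the action of $\operatorname{diag}(x_1,\dots,x_N)$. So the coefficient of $t^ms_\lambda$ on the left is the multiplicity of $V^\lambda$ in $L_{n,m}$. On the right it is the stated number of signed tableaux. ∎

## 5. By-products

The proof is complete, and nothing in this section is needed for it. We note that the same lemmas also give the other three theorems in the introduction of [2].

**The super Brandt formula** [2, Theorem 1.1]. The primitive $d$th roots of unity sum to $\mu(d)$. So Lemma 2 turns the middle term of (5) into Petrogradsky's formula
$$\operatorname{tr}(g\mid L_r)=\frac1r\sum_{d\mid r}\mu(d)\,\tilde p_d^{\,r/d}.$$
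For $A_N$ we have $\tilde p_d=(1+(-1)^{d-1}t^d)\,p_d$, where $p_d=\sum_k x_k^d$. Taking the coefficient of $t^m$ gives the character
$$\operatorname{ch}L_{n,m}=\frac1r\sum_{d\mid\gcd(n,m)}(-1)^{m+m/d}\mu(d)\binom{r/d}{m/d}p_d^{\,r/d}.$$

**The Schur–Weyl dual** [2, Theorem 1.3]. Let $\pi$ be an $r$-cycle, and let $d=d(j)$ be the order of $\pi^j$. The number $\chi^{\mathrm{cyc}}(\pi^j)$ of $m$-subsets fixed by $\pi^j$ is $\binom{r/d}{m/d}$ if $d\mid m$, and $0$ otherwise. Put $b=m/2$ for even $m$ and $b=0$ for odd $m$. Then $(-1)^{m+m/d}=\zeta^{jb}$ whenever $d\mid m$, so
$$\operatorname{ch}L_{n,m}=\frac1r\sum_{j=0}^{r-1}\chi^{\mathrm{cyc}}(\pi^j)\,\zeta^{j(b+1)}\,p_d^{\,r/d}.$$
By the induced character formula, this is the Frobenius characteristic of the character $\pi^j\mapsto\chi^{\mathrm{cyc}}(\pi^j)\zeta^{j(b+1)}$ induced from $\langle\pi\rangle$ to $S_r$.

**The $q,t$-hook formula** [2, Theorem 1.6]. Here, like [2], we quote Macdonald's product [11, I.2 Ex. 5 and I.3 Ex. 3]. Combined with the ordinary Cauchy identity, it reads
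$$\prod_{k=1}^N\prod_{e\ge0}\frac{1+tq^ex_k}{1-q^ex_k}=\sum_\lambda s_\lambda\prod_{(i,j)\in\lambda}\frac{q^{i-1}+tq^{j-1}}{1-q^{h(i,j)}},$$
where $h(i,j)$ is the hook length.

The part of the left side of degree $r$ in the $x_k$ counts multisets of $r$ pairs $(e,a)\in\mathbb Z_{\ge0}\times A_N$ in which no pair with odd $a$ repeats. Each pair has weight $q^ez_a$. List the pairs by decreasing $e$, breaking ties by increasing $a$. This identifies the multiset with a word $w$ and a sequence $e_1\ge\dots\ge e_r\ge e_{r+1}=0$ that drops strictly at every descent of $w$. Since $\sum_i e_i=\sum_i i(e_i-e_{i+1})$, the word $w$ contributes $q^{\operatorname{maj}(w)}z_w/\prod_{i=1}^r(1-q^i)$. Lemma 3 with $N\ge r$ now gives
$$\sum_{(Q,S)\text{ of shape }\lambda}q^{\operatorname{maj}(Q,S)}t^{\#S}=\prod_{i=1}^r(1-q^i)\prod_{(i,j)\in\lambda}\frac{q^{i-1}+tq^{j-1}}{1-q^{h(i,j)}}.$$
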